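\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\IP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\mx}{\mathfrak m}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Optimal strong approximations for dependent random fields}
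\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a stationary field on $\Z^d$ generated by i.i.d.\ innovations, with $p>2$ moments, positive long-run variance, and functional dependence decaying with exponent $A$. When $A>\min\{d(1/2-1/p),1/2\}$, we couple it with white noise so that all rectangular sums in a cube of side $n$ agree almost surely up to $o(n^{d/p})+O(n^{(d-1)/2}\sqrt{\log n})$. Neither term can be improved, and the threshold on $A$ cannot be lowered. This sharpens the rate of Bonnerjee and Karmakar and halves the decay exponent they require. For every smaller $A>0$ we determine the optimal polynomial rate. We also show that, under a nondegeneracy condition, the surface term disappears if the Gaussian field is given the covariance of the original one. In particular, i.i.d.\ fields attain the Koml\'os--Major--Tusn\'ady rate $o(n^{d/p})$ in every dimension. The proof runs a single Ornstein--Uhlenbeck interpolation on the whole lattice and controls it by exchanging one innovation at a time.
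\end{abstract}
\maketitle

\section{Introduction}
We study how closely the rectangular partial sums $S_X(m)$ of a centered stationary field $(X_i)_{i\in\Z^d}$ can be tracked by those of a Gaussian field. Suppose that $X$ has $p>2$ moments and long-run variance $\sigma^2>0$, and that its dependence beyond distance $M$ is of order $M^{-A}$, in the sense of \eqref{eq:ass} below. We construct an i.i.d.\ standard Gaussian field $Y$ such that, almost surely,
\begin{equation}\label{eq:intro}
\max_{m\le n}|S_X(m)-\sigma S_Y(m)|=o(n^{d/p})+O\big(n^{(d-1)/2}\sqrt{\log n}\big),
\end{equation}
provided that $A>A_*:=\min\{d(1/2-1/p),1/2\}$.

For $d=1$, the rate $o(n^{1/p})$ is due to Koml\'os, Major and Tusn\'ady \cite{KMT,Major} in the i.i.d.\ case, and to Berkes, Liu and Wu \cite{BLW} under the functional dependence of Wu \cite{Wu}; see \cite{GL} for a recent nonstationary version. For i.i.d.\ arrays, Rio obtained $n^{d/p}+n^{(d-1)/2}$ up to logarithms \cite{Rio93}, and removed the second term for rectangles in the plane \cite{Rio97}. Mixing and association-type fields were treated in \cite{BM,Balan,BS}. The closest work, and to our knowledge the best result so far for dependent fields, is that of Bonnerjee and Karmakar \cite{BK}. For $d\ge2$ and $A>2A_*$, they bound the left side of \eqref{eq:intro} by a multiple of
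\[
n^{\max\{d/p,(d-1)/2\}}(\log n)^{3d/2+5/2-1/p}(\log\log n)^{3/2+\eps},
\]
and they show that the power of $n$ is sharp.

We keep their model and their dependence coefficients, and go further in three directions. First, \eqref{eq:intro} is the exact rate, including the factor $\sqrt{\log n}$, and $A_*$ is the exact threshold. Second, we find the optimal power of $n$ for every $A>0$. Two new exponents appear below the threshold. Third, we approximate $X$ by a Gaussian field with its own covariance, with no surface term. For i.i.d.\ fields this extends the planar rate of \cite{Rio97} to all dimensions; for $d\ge3$ we know of no earlier rate below $n^{(d-1)/2}$.

The proof in \cite{BK} applies a Yurinskii coupling \cite{CMU} on independent blocks. That coupling saturates at $n^{d/4}$, and the blocking alone costs $n^{(d-1)/2}$. We use neither. Instead, we let $X$ evolve by an Ornstein--Uhlenbeck flow in which the frequency $\lambda$ relaxes at a rate close to $|\lambda_1\cdots\lambda_d|$. This reduces the problem to one scalar estimate per rectangle. Bounding a Wasserstein distance by Stein's method along an Ornstein--Uhlenbeck flow is an idea from \cite{LNP,Bonis,FK}, and Stein's method was applied to one-dimensional strong approximation in \cite{Cha12,YA}. The dyadic decomposition of the dependence, the spatial coloring, and the spectral and Haar tools of \S\ref{ssc:gauss} are taken from \cite{BK}.

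\subsection{Organization of the paper}
Section~\ref{sec:results} contains the theorems, two examples and the lower bounds. Section~\ref{sec:proof} derives the upper bounds from three propositions, which are proved in Appendices~\ref{app:flow}--\ref{app:local}. Appendices~\ref{app:aux} and~\ref{app:auxproof} state and prove the auxiliary inequalities.

\subsection{Notation}
Let $[n]=\{1,\dots,n\}$, and let $|i|$ be the supremum norm of $i\in\Z^d$. A rectangle is a product of finite integer intervals. For an array $x$, a rectangle $B$ and $m\in\N^d$, put $x(B)=\sum_{i\in B}x_i$, $[1,m]=\prod_j[m_j]$ and $S_x(m)=x([1,m])$. The condition $m\le n$ means $m\in[n]^d$. Define
\[
N(i)=\prod_{j=1}^d(1+|i_j|),\quad N(B)=\max_{i\in B}N(i),\quad
\mx_r(x)=\sup_{m\in\N^d}\frac{|S_x(m)|}{N(m)^r},\quad \mx_Q(x)=\max_{B\subset Q}|x(B)|,
\]
where $Q$ is a cube. Note that $|B|\le2^dN(B)$. Let $\cQ_s$ be the partition of $\Z^d$ into dyadic cubes of side $2^s$.

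We write $|x|_q$ for the $\ell^q$ norm and $\|Z\|_q$ for the $L^q$ norm. \emph{White noise} means an i.i.d.\ $N(0,1)$ field. Constants hidden in $\lesssim$ may depend on the field and on fixed exponents, but never on a rectangle, site, scale or time. By the transfer theorem \cite[Theorem~6.10]{Kal}, any joint law of two fields can be realized on an extension of a space that carries one of them. We use this to chain couplings without further comment.

\section{Strong approximation and optimality}\label{sec:results}
Let $d\ge1$, and let $X_i=g((\eta_{i-s})_{s\in\Z^d})$ be centered, where $g$ is measurable and the innovations $\eta_j$ are i.i.d.\ with values in a Polish space. Real innovations are equally general, by Borel isomorphism.

\subsection{Local approximations and assumptions}
Let $\eta'$ be an independent copy of $\eta$. For a function $W$ of $\eta$, let $\partial_hW$ be $W$ minus the value it takes when $\eta_h$ is replaced by $\eta_h'$. Following \cite{Wu,EVW,BK}, set
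\[
X_i^{[M]}=\E\big[X_i\mid\eta_j,\ |j-i|\le M\big],\quad
\Delta_p=\sum_i\|\partial_0X_i\|_p,\quad
\Delta_p^{[M]}=\sum_i\|\partial_0(X_i-X_i^{[M]})\|_p.
\]
Our standing assumption is that, for some $p>2$ and $A>0$,
\begin{equation}\label{eq:ass}
\|X_0\|_p<\infty,\qquad\Delta_p<\infty,\qquad\Delta_p^{[M]}\lesssim M^{-A}\quad(M\ge1).
\end{equation}
The covariances $\Gamma(h)=\Cov(X_0,X_h)$ are then summable (Lemma~\ref{lem:mart}). Hence $X$ has a continuous spectral density $f(\lambda)=\sum_h\Gamma(h)e^{-\mathrm i\ip{h,\lambda}}$ on $[-\pi,\pi]^d$, and $\sigma^2=f(0)$. Put $A_0=d(1/2-1/p)$, so that $A_*=\min\{A_0,1/2\}$.

\subsection{Main theorems}
For a coupling of $X$ with a white noise $Y$, let $D_n=\max_{m\le n}|S_X(m)-\sigma S_Y(m)|$. Define
\begin{equation}\label{eq:beta}
\beta=\max\Big\{\frac dp,\ \frac{d-1}2,\ \frac d2-\frac{2A}{1+2A},\ \frac{d^2}{2(d+pA)}\Big\}.
\end{equation}

\begin{theorem}\label{thm:main}
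Assume \eqref{eq:ass} and $\sigma>0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $A>A_*$, then an extension of the probability space carries a white noise $Y$ such that
\[
D_n=o(n^{d/p})+O\big(n^{(d-1)/2}\sqrt{\log n}\big)\quad\text{a.s.}
\]
\item For any $A>0$ and $\eps>0$, an extension carries a white noise $Y$ such that $D_n=O(n^{\beta+\eps})$ a.s.
\end{enumerate}
\end{theorem}

The third entry of \eqref{eq:beta} exceeds the second exactly when $A<1/2$, and the fourth exceeds the first exactly when $A<A_0$. Thus $\beta=\max\{d/p,(d-1)/2\}$ if and only if $A\ge A_*$.

We deduce Theorem~\ref{thm:main} from an approximation that preserves the covariance. Let
\[
r_*=\max\Big\{\frac1p,\ \frac d{2(d+pA)},\ \frac{d-2A}{2(d+2A)}\Big\}<\frac12.
\]

\begin{theorem}\label{thm:cov}
Assume \eqref{eq:ass}, and that $f(\lambda)>0$ whenever $\lambda_1\cdots\lambda_d=0$. In each of the following cases, an extension of the probability space carries a centered Gaussian field $G$ with the covariance of $X$ and the stated property.
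\begin{enumerate}[label=\textup{(\alph*)}]
\item If $A>A_0$, then $\max_{m\le n}|S_X(m)-S_G(m)|=o(n^{d/p})$ a.s.
\item If $A>0$ and $r>r_*$, then $\sup_{m\in\N^d}(m_1\cdots m_d)^{-r}|S_X(m)-S_G(m)|<\infty$ a.s.
\end{enumerate}
\end{theorem}

In (b) each rectangle is measured against its own volume, however thin it is. Taking $f$ constant in (a) gives the following.

\begin{corollary}
Let $d\ge1$ and $p>2$. Every centered i.i.d.\ field with a finite $p$th moment can be coupled with a white noise so that $D_n=o(n^{d/p})$ a.s.
\end{corollary}

\subsection{Examples}
\begin{example}[Linear and quadratic fields]
The linear fields and quadratic Gaussian fields of \cite[\S2.3]{BK}, with coefficients $|a_s|\lesssim(1+|s|)^{-\tau}$, satisfy \eqref{eq:ass} with $A=\tau-d$. Theorem~\ref{thm:main}(a) therefore applies to them for $\tau>d+A_*$, and part (b) for all $\tau>d$.
\end{example}

\begin{example}[Time series]
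Let $d=1$ and $\Theta_M=\sum_{|i|>M}\|\partial_0X_i\|_p$. Each summand of $\Delta_p^{[M]}$ is at most $2\|\partial_0X_i\|_p$, and also at most $2\|X_0-X_0^{[M]}\|_p\le2\Theta_M$. Hence $\Delta_p^{[M]}\lesssim\Theta_l+l\Theta_M$ for all $l\ge1$. If $\Theta_M=O(1/M)$, then \eqref{eq:ass} holds with $A=1/2>A_*$. When $\sigma>0$, this gives the rate $o(n^{1/p})$ for every $p>2$. By comparison, \cite[Corollary~2.1]{BLW} asks for a decay exponent that grows like $p/4$, although it allows $\sigma=0$.
\end{example}

\subsection{Optimality of the rates}
\begin{theorem}\label{thm:lower}
Fix $d\ge1$ and $p>2$. In each case below there is a field, satisfying \eqref{eq:ass} and $\sigma>0$, for which the conclusion holds under every coupling with a white noise.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Given positive $\eps_n\to0$, an i.i.d.\ field with $\limsup_nD_n/(\eps_nn^{d/p})=\infty$ a.s.
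\item A finite-range Gaussian field with $\IP\big(D_n\ge\frac13n^{(d-1)/2}\sqrt{\log n}\big)\to1$.
\item Given $A>0$ and $\eps>0$, a field with $\limsup_n\IP(D_n\ge n^{\beta-\eps})=1$.
\end{enumerate}
\end{theorem}

Thus both terms of Theorem~\ref{thm:main}(a), the threshold $A_*$ and the exponent $\beta$ are optimal. We do not identify the subpolynomial factor when $A\le A_*$, and we do not decide whether \eqref{eq:intro} holds at $A=A_*$.

\begin{proof}
We give one example for each entry of \eqref{eq:beta}. Together they prove (c), and the first two also prove (a) and (b). For every rectangle $B\subset[n]^d$ we have $|X(B)-\sigma Y(B)|\le2^dD_n$. For a slab $B=I\times[n]^{d-1}$, the factor $2^d$ can be replaced by $2$.

\emph{Large single values.} This argument is classical. We may assume $\eps_n\ge1/\log(n+1)$. Choose $n_k$ increasing rapidly with $\eps_{n_k}\le4^{-k}$, and put $x_k=k\eps_{n_k}n_k^{d/p}$. Let $X_0$ be symmetric with $\IP(|X_0|=x_k)=kn_k^{-d}$ and the remaining mass at $0$. Then $\E|X_0|^p<\infty$, and $\max_{[n_k]^d}|X_i|\ge x_k$ with probability at least $1-e^{-k}$. Since $\max_{[n]^d}|Y_i|=O(\sqrt{\log n})$, almost surely $D_{n_k}\ge2^{-d-1}x_k$ for large $k$.

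\emph{Thin slabs.} We use a moving average as in \cite[\S2.4]{BK}, but look at $n$ slabs instead of one. Let $\eta$ be white noise and $X_i=\eta_i+\eta_{i-e_1}$, so that $\sigma=2$. Divide the sums over the slabs $\{j\}\times[n]^{d-1}$ by $n^{(d-1)/2}$. For $X$ they have variance $2$, so their maximum is at most $(2+o_{\IP}(1))\sqrt{\log n}$. For $\sigma Y$ they are i.i.d.\ with variance $4$, so their maximum is $(2\sqrt2+o_{\IP}(1))\sqrt{\log n}$. Finally, $\sqrt2-1>1/3$.

\emph{Thick slabs.} We may assume $A<1/2$. Let $X_i=\sum_{s\ge0}(1+s)^{-1-A}\eta_{i-se_1}$ with $\eta$ white noise. Then \eqref{eq:ass} holds, $\Gamma$ is supported on the first axis, and $\Gamma(he_1)\ge(1+|h|)^{-1-A}$. In particular $f\le\sigma^2$. Cut $K=\lfloor n/l\rfloor$ slabs of thickness $l$ from $[n]^d$. Let $x,y\in\R^K$ list their sums for $X$ and $\sigma Y$, divided by $(ln^{d-1})^{1/2}$. Both covariance matrices are at most $\sigma^2I$, so $|x|_2$ and $|y|_2$ have variance at most $\sigma^2$, by the Gaussian Poincar\'e inequality. Moreover,
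\[
\E|y|_2^2=K\sigma^2,\qquad\E|x|_2^2=K\sum_h(1-|h|/l)_+\Gamma(he_1)\le K(\sigma^2-cl^{-A}).
\]
Take $l=\lfloor n^{1/(1+2A)-\delta}\rfloor$ with $\delta>0$ small, so that $\sqrt K\,l^{-A}\to\infty$. With probability tending to one, $|x-y|_2\gtrsim\sqrt K\,l^{-A}$, and hence $D_n\gtrsim n^{(d-1)/2}l^{1/2-A}$. As $\delta\to0$, the exponent tends to $d/2-2A/(1+2A)$.

\emph{Rare large blocks.} Moving averages passed through a cutoff are also used for counterexamples in \cite{Jirak}. Fix $A<A_1<A_2<A_3$ and independent white noises $\eta^0,\eta^1,\dots$. For $k\ge1$ put $M=2^k$, $a_k=(2pA_1\log M)^{1/2}$, and
\[
g_i^k=M^{-d/2}\sum_{j\in i+[M]^d}\eta_j^k,\qquad W_i^k=kM^{-d/2}(g_i^k-a_k)_+,\qquad X=\eta^0+\sum_{k\ge1}(W^k-\E W^k).
\]
Since $\IP(g_0^k>a_k)\le M^{-pA_1}$, H\"older's inequality gives $\sum_i\|\partial_0W_i^k\|_p\lesssim M^{-A}$. As $W_i^k$ involves only sites within distance $M$ of $i$, \eqref{eq:ass} follows. Independence of the summands gives $\sigma\ge1$.

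Let $Q$ be a cube of side $\lfloor\delta M\rfloor$. The average of $g^k$ over $Q$ has variance at least $(1-\delta)^d$. For small $\delta$ and large $k$, it therefore exceeds $a_k+1$ with probability at least $M^{-pA_2}$. On this event, $W^k(Q)\ge L:=kM^{-d/2}|Q|$ by convexity. On the other hand, $\IP(W^k(Q)\le L/2)\to1$. So, conditionally on all the other noises, $|X(Q)|\ge L/4$ with probability at least $M^{-pA_2}$.

For $n=\lceil M^{1+pA_3/d}\rceil$, the cube $[n]^d$ contains $\gtrsim M^{pA_3}$ translates of $Q$ on which these events are conditionally independent. With probability tending to one, one of the events occurs. Now $L\asymp kM^{d/2}$, whereas the maximum of $|Y(Q)|$ over the translates is $O_{\IP}(\sqrt k\,M^{d/2})$. Hence $D_n\ge M^{d/2}\asymp n^{d^2/(2(d+pA_3))}$ with probability tending to one. It remains to take $A_3$ close to $A$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}
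The argument has five steps.
\begin{itemize}
\item \textbf{Interpolation} (\S\ref{ssc:flow}): a global coupling exists if one scalar variable per rectangle and time is small.
\item \textbf{Smoothing} (\S\ref{ssc:smooth}): the few very large values of $X$ are spread over large cubes, at cost $o(n^{d/p})$.
\item \textbf{Local estimate} (\S\ref{ssc:local}): the scalar variables are bounded, both for $X$ and for its smoothed version.
\item \textbf{Aggregation} (\S\ref{ssc:agg}): a comparison of exponents gives Theorem~\ref{thm:cov}.
\item \textbf{Passage to white noise} (\S\ref{ssc:gauss}): a Gaussian comparison gives Theorem~\ref{thm:main}.
\end{itemize}
Until the end of \S\ref{ssc:agg}, where the assumption is removed, we suppose that $\inf f>0$.

\subsection{Interpolation}\label{ssc:flow}
We identify a Fourier multiplier in $L^2([-\pi,\pi]^d)$ with its convolution operator. Such an operator acts, with convergence in mean square, on every field $U$ satisfying
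\begin{equation}\label{eq:bddcov}
\Big\|\sum_ia_iU_i\Big\|_2\lesssim|a|_2\quad\text{for all finitely supported }a.
\end{equation}
Let $U$ be such a field, and let $\zeta$ be an independent white noise. For $\alpha\in(0,1)$ and $t>0$, define
\[
w=\prod_{j=1}^d|2\sin(\lambda_j/2)|^\alpha,\quad K_t=\tfrac12f(1-e^{-2tw}),\quad
Z_t=e^{-tw}U+K_t^{1/2}\zeta,\quad\rho_t=e^{-tw}K_t^{-1/2}\zeta.
\]
Since $e^{-2tw}/K_t\le1/(tfw)$ and $1/w$ is integrable,
\begin{equation}\label{eq:rho}
\Var\ip{x,\rho_t}=|e^{-tw}K_t^{-1/2}x|_2^2\lesssim|x|_1^2/t,\qquad x\in\ell^1.
\end{equation}
For a rectangle $B$, we call a random variable $y$ a \emph{proxy for} $(B,t)$ if
\[
\E[y\mid Z_t]=\E[(U-f\rho_t)(B)\mid Z_t].
\]
Whenever $(B,t)$ is given, we write
\[
V=|B|,\qquad N=N(B),\qquad\mu=\max\{1,\sqrt{V/t}\}.
\]

\begin{proposition}\label{prop:flow}
Let $0<r<1/2$, $c>0$ and $1\le\nu<2$. Suppose that, for each $\alpha$, every $(B,t)$ has a proxy that is a sum of at most three variables, each satisfying one of the following:
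\begin{enumerate}[label=\textup{(P\arabic*)}]
\item $\|y\|_q\lesssim\mu^\nu N^{r-c}$ for every $q<\infty$;
\item $\E|y|^q\lesssim\mu^qVN^{rq-1-c}$ for $q=1$ or $q=p$;
\item $\E|y|^q\lesssim\mu^qV^2N^{r(q-2)-1-c}$ for $q=2$ or $q=p$.
\end{enumerate}
The implied constants may depend on $\alpha$ and $q$. Then $U$ can be coupled with a centered stationary Gaussian field $G$ of spectral density $f$ so that $\mx_r(U-G)<\infty$ a.s.
\end{proposition}

The proof is in Appendix~\ref{app:flow}. Roughly speaking, terms of the first two types are paid for by transport, and terms of the third type in total variation.

\subsection{Smoothing the large values}\label{ssc:smooth}
Write $X=\sum_{s\ge0}\xi^s$, where $\xi^0=X^{[1]}$ and $\xi^s=X^{[2^s]}-X^{[2^{s-1}]}$. By \eqref{eq:ass} and the triangle inequality,
\begin{equation}\label{eq:layers}
\sum_i\|\partial_0\xi_i^s\|_p\lesssim2^{-sA}.
\end{equation}
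Put $\eps_1=(1/2-1/p)/(2d)$. Fix $\eps_2>0$ sufficiently small in terms of $(d,p)$, and then $\eps_3\in(0,1/4)$ sufficiently small in terms of $(d,p,\eps_2)$. On the shell $\cS_k=\{i:2^k\le1+|i|<2^{k+1}\}$, define
\[
M(i)=M_k=2^{\lfloor\eps_3k\rfloor},\qquad\ell(i)=\ell_k=\lceil2^{(1-\eps_1)k}\rceil,\qquad C_i=i+\{0,\dots,\ell_k-1\}^d.
\]
Write $X_i^{[M(i)]}=T_i+H_i$, where $T_i$ is $X_i^{[M(i)]}$ clipped at $\pm N(i)^{1/p-\eps_2}$. We spread the excess $H_i$ evenly over $C_i$:
\begin{equation}\label{eq:U}
\bar H=\sum_iH_i\frac{\ind_{C_i}}{|C_i|},\qquad R=H-\bar H,\qquad U=X-R+\E R.
\end{equation}

\begin{proposition}\label{prop:smooth}
If $A>A_0$, then $\max_{m\le n}|S_X(m)-S_U(m)|=o(n^{d/p})$ a.s.
\end{proposition}

This is proved in Appendix~\ref{app:smooth}. It is the only source of the term $o(n^{d/p})$, because $U$ will be approximated with a polynomially smaller error.

\subsection{A local estimate}\label{ssc:local}
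We treat two settings together. Fix $A'\in(0,A)\setminus\{A_0\}$ and put $\gamma=\max\{1/p,1/2-A'/d\}$.
\begin{enumerate}[label=(\Roman*)]
\item $U=X$ and $\Lambda=V^\gamma$.
\item $A'>A_0$, so that $\gamma=1/p$; the field $U$ is given by \eqref{eq:U}; and, with $c$ as below,
\[
\Lambda=\begin{cases}V^{1/p}N^{-c},&V\le N^{1/2+1/p},\\ V^{1/p}N^{p\eps_2},&V>N^{1/2+1/p}.\end{cases}
\]
\end{enumerate}

\begin{proposition}\label{prop:local}
In both settings \eqref{eq:bddcov} holds, and there are $c>0$ and $\nu\in(1,2)$, independent of $\alpha$, with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $V\ge N^{1/p}$, then $(B,t)$ has a proxy $y_0+y_1+y_2$ with
\[
\|y_0\|_q\lesssim\mu^\nu N^{1/p-c}\ \ (q<\infty),\qquad\|y_1\|_p\lesssim\mu\Lambda,\qquad\|y_2\|_1\lesssim\mu\Lambda V^{(p-1)(\gamma-1/2)}.
\]
\item Every $(B,t)$ has a proxy $y_0+y_1$ with $\|y_0\|_q\lesssim\mu(\sqrt V+N^{1/p-c})$ for all $q<\infty$, and $\|y_1\|_p\lesssim\Lambda$.
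\end{enumerate}
\end{proposition}

The proof occupies Appendix~\ref{app:local}. Part (b) is a Nagaev-type estimate; for $d=1$, the threshold $A_0$ also appears in the Nagaev inequalities of \cite{LXW}.

\subsection{Aggregation}\label{ssc:agg}
We now prove Theorem~\ref{thm:cov}. Write $V=N^x$, and let $\delta>0$ be small. We use Proposition~\ref{prop:local}(b) if $x\le2r-\delta$, and Proposition~\ref{prop:local}(a) otherwise. For the values of $r$ below, $2r-\delta\ge1/p$ and $y_0$ satisfies (P1).

\subsubsection{Part (b)}
Let $r_*<r<1/2$ and work in setting (I). By the definition of $r_*$, we can choose $A'$ so close to $A$ that
\begin{equation}\label{eq:r}
r(p+2-2p\gamma)>1,\qquad2r(1-\gamma)>\gamma.
\end{equation}
The remaining hypotheses of Proposition~\ref{prop:flow} follow if these four inequalities hold with a uniform margin:
\begin{align}
(p\gamma-1)x&<rp-1&&\text{for }x\le2r-\delta&&(y_1:\ \text{(P2)},\ q=p),\label{eq:e1}\\
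\big(p\gamma-\tfrac{p+1}2\big)x&<r-1&&\text{for }x\ge2r-\delta&&(y_2:\ \text{(P2)},\ q=1),\label{eq:e2}\\
(p\gamma-2)x&<r(p-2)-1&&\text{for }2r-\delta\le x\le r/\gamma&&(y_1:\ \text{(P3)},\ q=p),\label{eq:e3}\\
(2\gamma-2)x&<-1&&\text{for }x\ge r/\gamma&&(y_1:\ \text{(P3)},\ q=2).\label{eq:e4}
\end{align}
At $x=2r$, each of \eqref{eq:e1}--\eqref{eq:e3} is the first inequality of \eqref{eq:r}. At $x=r/\gamma$, both \eqref{eq:e3} and \eqref{eq:e4} are the second. The left sides are linear in $x$, nondecreasing in \eqref{eq:e1}, and decreasing in \eqref{eq:e2} and \eqref{eq:e4}. So all four hold when $\delta$ is small, and $\mx_r(X-G)<\infty$ a.s.

\subsubsection{Part (a)}
Work in setting (II), and first take $r=1/p$ and $\delta=0$. Then \eqref{eq:e1} holds with equality, while \eqref{eq:e2} and \eqref{eq:e3} hold weakly for all $x\ge2/p$. For $x\le1/2+1/p$, the factor $N^{-c}$ in $\Lambda$ supplies the required margin. For $x>1/2+1/p$, the inequalities \eqref{eq:e2} and \eqref{eq:e3} have margin at least $(1/2-1/p)/2$. This absorbs the factor $N^{p\eps_2}$ in $\Lambda$, since $\eps_2$ is small.

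The margins persist for small $\delta>0$ and some $r<1/p$. Proposition~\ref{prop:flow} then gives
\[
\max_{m\le n}|S_U(m)-S_G(m)|=O(n^{dr})=o(n^{d/p})\quad\text{a.s.},
\]
and Proposition~\ref{prop:smooth} completes the proof.

\subsubsection{Removing the assumption $\inf f>0$}
Let $(\nabla_jx)_i=x_i-x_{i-e_j}$, and let $\Xi=\nabla_1\cdots\nabla_d\zeta$ for an independent white noise $\zeta$. The spectral density of $\Xi$ is positive off the coordinate hyperplanes. Hence $X+\Xi$ satisfies \eqref{eq:ass} and has a positive spectral density. On an extension, its Gaussian approximant can be written as $G+\Xi'$, where $G$ is Gaussian with the covariance of $X$ and $\Xi'$ has the law of $\Xi$. Each $S_\Xi(m)$ is a signed sum of $2^d$ standard Gaussians. Thus $\mx_r(\Xi)$ and $\mx_r(\Xi')$ are finite a.s.\ for every $r>0$, and Theorem~\ref{thm:cov} follows.\qed

\subsection{From a stationary Gaussian field to white noise}\label{ssc:gauss}
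Part (a) of the next proposition is the spectral comparison of \cite{BK}. Part (b) improves its rate when the dependence decays slowly.

\begin{proposition}\label{prop:gauss}
Let $G$ be a centered Gaussian field with the covariance of $X$. Suppose that $\sigma>0$, $0<a<\min\{A,1\}$ and $a\ne1/2$. Then $G$ can be coupled with a white noise $Y$ so that $\max_{m\le n}|S_G(m)-\sigma S_Y(m)|$ is almost surely
\begin{enumerate}[label=\textup{(\alph*)}]
\item $O(n^{d/2-\min\{a,1/2\}}\sqrt{\log n})$; or
\item $O(n^b(\log n)^{d+1/2})$, if $a<1/2$ and $b>d/2-2a/(1+2a)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Realize $G=\sqrt f\,\zeta=\sigma\zeta+\Phi\zeta$, where $\Phi=\sqrt f-\sigma$. By Lemma~\ref{lem:mart} and $\sigma>0$, we have $\Phi^2\lesssim\sum_j|\lambda_j|^{2a}$. The Fourier transform of the indicator of an interval of length $l$ is at most $\min\{l,\pi/|\lambda_j|\}$ in modulus. So for a rectangle $B$ with shortest side $l$,
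\begin{equation}\label{eq:Phi}
|\Phi\ind_B|_2^2\lesssim|B|\,l^{-2\min\{a,1/2\}}.
\end{equation}
With $Y=\zeta$, Gaussian tails and the Borel--Cantelli lemma give (a).

For (b), divide each $[2^{k+1}]^d\setminus[2^k]^d$ into $2^d-1$ cubes of side $2^k$, add the cube $[1]^d$, and take the orthonormal tensor Haar basis of each cube. Consider a basis function $\psi$ on a cube of side $2^k$, whose support has volume $V_\psi$ and shortest side $l$. By \eqref{eq:Phi}, $|\Phi\psi|_2^2\lesssim l^{-2a}$. Call $\psi$ \emph{coarse} if $V_\psi l^{-2a}>2^{2kb}$. Since $V_\psi\le l2^{k(d-1)}$, this forces $l\ge2^{k/(1+2a)}$. The coarse functions of one shape on this cube therefore contribute to $\sum_\psi|\Phi\psi|_2^2$ at most a multiple of
\[
2^{kd}V_\psi^{-1}l^{-2a}\le2^{k(d-2b)}l^{-4a}\le2^{k(d-2b-4a/(1+2a))}.
\]
The last exponent is negative, and there are at most $(k+1)^d$ shapes. If $\Pi$ denotes the projection onto the span of the coarse functions, then $\Pi\Phi$ is Hilbert--Schmidt.

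Let $G'=\sigma\zeta+\Pi\Phi\zeta$. On a cube of side $2^k$ we have $\sum_\psi|\ip{\ind_{[1,m]},\psi}|V_\psi^{-1/2}\le(k+1)^d$, because in each coordinate an initial interval cuts at most one dyadic interval of each length. Only functions that are not coarse enter $S_{G-G'}(m)$, and they satisfy $V_\psi^{1/2}|\Phi\psi|_2\lesssim2^{kb}$. Hence $S_{G-G'}(m)$ has standard deviation $O(n^b(\log n)^d)$ for $m\le n$, and $G-G'$ obeys the bound in (b).

The covariance of $G'/\sigma$ is $I+\mathsf H$ with $\mathsf H$ Hilbert--Schmidt. Enumerate $\Z^d$, and let $\mathsf H_j$ be the restriction of $\mathsf H$ to the sites after the $j$th. For large $j$, every finite marginal of $N(0,I+\mathsf H_j)$ has relative entropy at most $\|\mathsf H_j\|_{\mathrm{HS}}^2$ with respect to white noise. By Pinsker's inequality, the total variation distance between the two tails tends to zero. Goldstein's theorem \cite{Gold} states that two random sequences with this property can be coupled so that a.s.\ they agree from some index on. Thus $G'=\sigma Y$ outside a finite random set, which proves (b).
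\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Add $\sum_j\nabla_j\zeta^j$ to $X$, where the $\zeta^j$ are independent white noises. This preserves \eqref{eq:ass} and $\sigma$, makes the spectral density positive, and changes the partial sums by $O(n^{(d-1)/2}\sqrt{\log n})$ a.s. We may therefore apply Theorem~\ref{thm:cov}. Since
\begin{equation}\label{eq:third}
\frac{d(d-2A)}{2(d+2A)}=\frac d2-\frac{2Ad}{d+2A}\le\frac d2-\frac{2A}{1+2A},
\end{equation}
we have $dr_*\le\beta$. Part (b) follows from Theorem~\ref{thm:cov}(b) and Proposition~\ref{prop:gauss}(b), with $a$ close to $\min\{A,1/2\}$.

For (a), take $a>A_*$ in Proposition~\ref{prop:gauss}(a). The resulting error is $O(n^{(d-1)/2}\sqrt{\log n})$ if $a>1/2$, and $o(n^{d/p})$ if $A_0<a<1/2$. When $A>A_0$, Theorem~\ref{thm:cov}(a) finishes the proof. Otherwise $1/2<A\le A_0$. Then $p(d-1)>2d$, and so $(d-1)pA>d$. With \eqref{eq:third}, these inequalities give $dr_*<(d-1)/2$, and Theorem~\ref{thm:cov}(b) finishes the proof.
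\end{proof}

\appendix
\section{Proof of Proposition~\ref{prop:flow}}\label{app:flow}
A variable satisfying (P3) with $q=p$ can be cut at the level $\mu N^{r-c/(2p)}$. After decreasing $c$, its lower part satisfies (P1) and its upper part satisfies (P3) with $q=2$. Put $q_0=\max\{p,1+1/c\}$. We may thus assume that every term of a proxy satisfies one of
\begin{align}
\E|y|^q&\lesssim\mu^{\nu q}VN^{rq-1-c}\quad\text{for some }q\in\{1,p,q_0\},\label{eq:T}\\
\E y^2&\lesssim\mu^2V^2N^{-1-c}.\label{eq:E}
\end{align}
Fix $\alpha$ with $1-\alpha<\min\{r,c/q_0\}$.

\subsection{Duality}
Let $\mx_{r,n}$ be defined like $\mx_r$, but with $m\le n$. It is a norm on $\R^{[n]^d}$. It suffices to find, for each $n$, a coupling with $\E\log(1+\mx_{r,n}(U-G))\le C$, where $C$ does not depend on $n$. Indeed, the couplings of the two full fields form a weakly compact set. By Fatou's lemma and monotonicity in $n$, any limit point satisfies $\E\log(1+\mx_r(U-G))\le C$.

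By Kantorovich--Rubinstein duality, we must bound $|\E F(U)-\E F(G)|$ uniformly over functions $F$ on $\R^{[n]^d}$ with
\[
|F(z)-F(z')|\le\log(1+\mx_{r,n}(z-z')).
\]
After mollification, $F$ is smooth and its derivatives of each positive order are bounded.

\subsection{The derivative along the flow}
Put $F_t(z)=\E F(z+K_t^{1/2}\zeta)$ and
\[
\phi(t)=\E F_t(Z_t)=\E F\big(e^{-tw}U+(2K_t)^{1/2}\zeta\big).
\]
Then $\phi(0+)=\E F(U)$ and $\phi(\infty)=\E F(G)$. Let $\Psi=\nabla F_t(Z_t)$, extended by zero to $\Z^d$. Since $\partial K_t/\partial t=fwe^{-2tw}$, Gaussian integration by parts gives
\begin{equation}\label{eq:deriv}
\phi'(t)=-\E\ip{we^{-tw}U,\Psi}+\E\operatorname{tr}\big(fwe^{-2tw}\nabla^2F_t(Z_t)\big)=-\E\ip{we^{-tw}(U-f\rho_t),\Psi}.
\end{equation}
We have two pointwise bounds on $\Psi$:
\begin{equation}\label{eq:Psi}
|\ip{z,\Psi}|\le\mx_r(z),\qquad|\ip{K_t^{1/2}z,\Psi}|\lesssim|z|_2\log(1+\sqrt t).
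\end{equation}
The first is the Lipschitz property of $F$. For the second, write
\[
\ip{K_t^{1/2}z,\nabla F_t(z')}=\E\big[\ip{z,\zeta}\{F(z'+K_t^{1/2}\zeta)-F(z')\}\big].
\]
Since $K_t\lesssim tw$, the sum of $K_t^{1/2}\zeta$ over $[1,m]$ has variance $\lesssim tN(m)^{1-\alpha}$. Summing high moments over $m$ gives $\|\mx_r(K_t^{1/2}\zeta)\|_2\lesssim\sqrt t$. Hence $\|\log(1+\mx_r(K_t^{1/2}\zeta))\|_2\lesssim\log(1+\sqrt t)$, and the Cauchy--Schwarz inequality gives the claim.

\subsection{Decomposition by shape}
Let $\chi:\R\to[0,1]$ be smooth and even, equal to $1$ on $[-\pi/2,\pi/2]$ and to $0$ outside $(-\pi,\pi)$. On $[-\pi,\pi]$ put $\chi_0=1$ and $\chi_k(u)=\chi(2^ku)$ for $k\ge1$. For $k\in\{0,1,\dots\}^d$, let
\[
l_j=2^{k_j},\quad B_k=\prod_j\{0,\dots,l_j-1\},\quad V=|B_k|,\quad x=tV^{-\alpha},\quad\psi_k(\lambda)=\prod_j(\chi_{k_j}-\chi_{k_j+1})(\lambda_j).
\]
The $\psi_k$ are nonnegative and sum to $1$ almost everywhere. On the support of $\psi_k$ we have $\pi/(4l_j)\le|\lambda_j|\le\pi/l_j$. There $tw\asymp x$, and the multiplier $\mathsf s_k$ of the map $z\mapsto(z(i+B_k))_i$ satisfies $|\mathsf s_k|\ge(2/\pi)^dV$. Hence $a_k:=twe^{-tw}\psi_k/\mathsf s_k$ is smooth and periodic, and for some $c_0>0$,
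\begin{equation}\label{eq:symbol}
\Big|\frac{\partial^{\kappa}a_k}{\partial\lambda^\kappa}\Big|\lesssim xe^{-c_0x}V^{-1}\prod_jl_j^{\kappa_j},\qquad\kappa\in\{0,1,2\}^d.
\end{equation}
Since $K_t\gtrsim\min\{1,x\}$ on this support, we get, after decreasing $c_0$,
\begin{equation}\label{eq:CM}
|K_t^{-1/2}a_ky|_2\lesssim x^{1/2}e^{-c_0x}V^{-1}|y|_2.
\end{equation}

Next fix $m$ and write $S_{a_ky}(m)=\sum_ib_iy_i$. We claim that
\[
|b_i|\lesssim\frac{xe^{-c_0x}}V\prod_j\min\Big\{1,\frac{m_j}{l_j}\Big\}\Big[\Big(1+\frac{|i_j|}{l_j}\Big)^{-2}+\Big(1+\frac{|i_j-m_j|}{l_j}\Big)^{-2}\Big].
\]
If $m_j\le l_j$, the Fourier transform of $\ind_{[m_j]}$ has $\kappa$th derivative $O(m_jl_j^\kappa)$. If $m_j>l_j$, it is a difference of two exponentials divided by $1-e^{\mathrm i\lambda_j}$. The reciprocal of this denominator has $\kappa$th derivative $O(l_j^{1+\kappa})$ on the support of $\psi_k$. That support has measure $O(1/V)$, so the claim follows from \eqref{eq:symbol} after at most two integrations by parts in each variable.

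Let $N_i=N(i+B_k)\asymp\prod_j(l_j+|i_j|)$. As $0<r<1$, the claim implies
\[
\sum_i|b_i|N_i^r+V\sup_i|b_i|N_i^r\lesssim xe^{-c_0x}N(m)^r.
\]
By H\"older's inequality, for $q\ge1$,
\begin{equation}\label{eq:transport}
\mx_r(a_ky)\lesssim xe^{-c_0x}\Big(\frac1V\sum_i\frac{|y_i|^q}{N_i^{rq}}\Big)^{1/q}.
\end{equation}

\subsection{Conclusion}
We have $twe^{-tw}=\sum_ka_k\mathsf s_k$ with dominated convergence. Each $a_k$ has a rapidly decreasing kernel, and $\Psi$ is bounded, finitely supported and $Z_t$-measurable. So \eqref{eq:deriv} becomes
\[
t\phi'(t)=-\sum_k\E\ip{a_ky^k,\Psi},
\]
where $y_i^k$ is the given proxy for $(i+B_k,t)$. Sort the terms of $y^k$ into four arrays according to \eqref{eq:T} and \eqref{eq:E}. To the first three apply \eqref{eq:transport} and the first bound in \eqref{eq:Psi}. To the fourth apply \eqref{eq:CM} and the second bound. Since $\sum_iN_i^{-1-c}\lesssim V^{-c}$,
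\[
t|\phi'(t)|\lesssim\sum_kV^{-c/q_0}e^{-c_0x}\big[x\mu^\nu+x^{1/2}\mu\log(1+\sqrt t)\big].
\]
Now $\mu\le V^{(1-\alpha)/2}(1+x^{-1/2})$, $t\le xV$ and $\nu<2$. Integrating against $dt/t=dx/x$ gives
\[
\int_0^\infty|\phi'(t)|\,dt\lesssim\sum_kV^{1-\alpha-c/q_0}\log^2(2V)<\infty,
\]
uniformly in $n$ and $F$.\qed

\section{Proof of Proposition~\ref{prop:smooth}}\label{app:smooth}
\subsection{Small cubes}
Let $\cQ_{s,k}$ consist of the cubes of $\cQ_s$ inside $[-2^{k+1},2^{k+1})^d$, and put $s_k=\log_2M_k$. We first show that
\begin{equation}\label{eq:cubes}
\max_{Q\in\cQ_{s_k,k}}\mx_Q(X^{[M_k]})=o(2^{kd/p})\quad\text{a.s.}
\end{equation}
Let $2c=A-A_0$. By \eqref{eq:layers} and Lemmas~\ref{lem:mart} and~\ref{lem:moricz}, $\|\mx_{Q'}(\xi^s)\|_p\lesssim2^{s(d/p-2c)}$ for $Q'\in\cQ_s$. Recall that $\sum_k2^{kd}\IP(Z>2^{kd/p})\lesssim\E Z^p$ for $Z\ge0$. By stationarity, for every $\eps>0$,
\[
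\sum_k\sum_{s\le s_k}\sum_{Q'\in\cQ_{s,k}}\IP\big(\mx_{Q'}(\xi^s)>\eps2^{-cs}2^{kd/p}\big)\lesssim\eps^{-p}\sum_s2^{-cps}<\infty.
\]
So almost surely none of these events occurs for large $k$.

For $Q\in\cQ_{s_k,k}$ we have
\[
\mx_Q(X^{[M_k]})\le\sum_{s\le s_k}\ \sum_{Q'\in\cQ_s,\,Q'\subset Q}\mx_{Q'}(\xi^s).
\]
Each inner sum has mean $O(M_k^d)$. Apply Lemma~\ref{lem:sums}(d) with $z=2^{kd/(2p)}$ and a large fixed $J$, and take a union bound over $(s,Q)$. Almost surely, for large $k$, every inner sum is $\lesssim z+\eps2^{-cs}2^{kd/p}$. Summing over $s$ proves \eqref{eq:cubes}.

Let $H^k=H\ind_{\cS_k}$. The intersection of a rectangle with $\cS_k$ is a difference of two rectangles, and $|T_i|\lesssim2^{kd(1/p-\eps_2)}$ on $\cS_k$. Since $\eps_3<\eps_2$, \eqref{eq:cubes} also holds with $H^k$ in place of $X^{[M_k]}$.

\subsection{Slabs}
The contribution of $\cS_k$ to $S_R(m)$ is the average of $H^k([1,m])-H^k([1,m]-v)$ over $v\in\{0,\dots,\ell_k-1\}^d$. Shifting one coordinate at a time expresses this difference as a signed sum of at most $2d$ terms $H^k(B)$. Each $B$ is a rectangle contained in a slab $\{a\le i_j<a+\ell_k\}$. For $m\le n$, only shells with $2^k\lesssim n$ contribute. It is therefore enough to show that $|H^k(B)|+\E|H^k(B)|=o(2^{kd/p})$ a.s., uniformly over such $B$.

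Put $b=1/p+(p-1)\eps_2$. Then $\E|H_i|\lesssim N(i)^{(1/p-\eps_2)(1-p)}=N(i)^{b-1}$. For any slab $P$ of thickness at most $3\ell_k$, it follows that
\[
\sum_{i\in P}\E|H_i^k|\lesssim(2^{k(d-1)}\ell_k)^b\lesssim2^{k(d/p-2c')}
\]
with $c'>0$, because $\eps_2$ is small. This handles the expectation.

Now apply Lemma~\ref{lem:sums}(d) to the variables $\mx_Q(H^k)$, where $Q\in\cQ_{s_k,k}$ meets a given slab of thickness $\ell_k$. Take $z=2^{k(d/p-c')}$ and $J$ large. There are $O(2^k)$ relevant slabs. Hence almost surely, for large $k$ and all $B$ as above,
\[
|H^k(B)|\lesssim z+\max_{Q\in\cQ_{s_k,k}}\mx_Q(H^k)=o(2^{kd/p}).
\]
This completes the proof.\qed

\section{Proof of Proposition~\ref{prop:local}}\label{app:local}
Fix $(B,t)$, and take $\eta,\eta',\zeta$ independent. We write $\|\cdot\|_{q,\zeta}$ for the $L^q$ norm over $\zeta$ alone, with $q\ge2$. With the notation of Lemma~\ref{lem:mart}, let $u_h=u_h(U(B))$. The constant $c$ may be decreased finitely many times.

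\subsection{Weights}
In setting (II), put $\bar\varphi_i=|C_i\cap B|/|C_i|$, so that $\bar H(B)=\sum_i\bar\varphi_iH_i$. In setting (I), put $\bar\varphi=0$, $R=0$ and $M(i)=1$. If $j\in C_i$, then $1+|j|\asymp1+|i|$. Hence $\sup_j\sum_i\ind_{C_i}(j)/|C_i|<\infty$, and $\varphi:=\ind_B+\bar\varphi$ is bounded with sum $O(V)$. Define
\[
\theta_s=2^{-sA'},\qquad\kappa_j=\sum_s\theta_s^{-1}\|\partial_0\xi_j^s\|_p,\qquad\omega_h=\sum_i\varphi_i\kappa_{i-h}.
\]
By \eqref{eq:layers}, $\kappa$ is summable, so $\omega_h\lesssim1$ and $\sum_h\omega_h\lesssim V$. Sites with $\omega_h=0$ contribute nothing below and are discarded. For the others, let
\[
e_h^s=|\partial_h\xi^s|_1+\omega_h^{-1}\E\Big[\sum_i\varphi_i|\partial_h\xi_i^s|\Bigm|\mathcal G_h\Big],\qquad\bar e_h^s=\sum_{s'\le s}e_h^{s'},\qquad e_h=\sum_se_h^s.
\]
Then $\|e_h^s\|_p\lesssim\theta_s$, and $e_h^s$ depends only on the pairs $(\eta_j,\eta_j')$ with $|j-h|\le2^{s+1}$.

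Both $T_i$ and $H_i$ are $1$-Lipschitz functions of $X_i^{[M(i)]}$. Therefore
\begin{equation}\label{eq:dom}
\max\{|\partial_hT_i|,|\partial_hH_i|\}\le\sum_{2^s\le M(i)}|\partial_h\xi_i^s|.
\end{equation}
It follows that $|\partial_hU|_1\lesssim e_h$ and $|u_h|\lesssim\omega_he_h$. It also follows that the matrix $(\|\partial_hU_j\|_p)_{h,j}$ has bounded row and column sums. Lemma~\ref{lem:mart} and Schur's test then give \eqref{eq:bddcov}.

\subsection{Exchanging one innovation}
For $x\in\ell^1$, define a function of $\zeta$ by
\[
\tau(x)=\tanh\big(\tfrac12\ip{x,\rho_t}+\tfrac14\Var\ip{x,\rho_t}\big).
\]
When $x$ is random, the variance is taken with $x$ held fixed. We claim that both
\begin{equation}\label{eq:proxies}
y^{(a)}=\sum_hu_h\tau(\partial_hU)-(f\rho_t)(B)\qquad\text{and}\qquad y^{(b)}=\sum_hu_h-(f\rho_t)(B)
\end{equation}
are proxies. They will give parts (a) and (b), respectively. For $y^{(b)}$ the claim is immediate from Lemma~\ref{lem:mart}.

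For $y^{(a)}$, fix $h$ and put $v=e^{-tw}K_t^{-1/2}\partial_hU\in\ell^2$ and $L=\ip{v,\zeta}+|v|_2^2/2$. Let $\iota$ be the map that swaps $\eta_h$ with $\eta_h'$ and replaces $\zeta$ by $\zeta+v$. It fixes $Z_t$ and changes the signs of $u_h$, $v$ and $L$. By exchangeability and the Cameron--Martin formula, $\E W=\E[(W\circ\iota)e^{-L}]$ for every integrable $W$. Take
\[
W=\frac{2u_h\psi(Z_t)}{1+e^L}
\]
with $\psi$ bounded; the weight is Barker's acceptance probability \cite{Barker}. Then $(W\circ\iota)e^{-L}=-W$, so $\E W=0$. Since $1-2/(1+e^L)=\tanh(L/2)=\tau(\partial_hU)$, the claim follows.

We need three properties of $\tau$. For $1\le\nu\le2$,
\begin{equation}\label{eq:tau}
|\tau|\le1,\quad\|\tau(x)-\tau(x')\|_{q,\zeta}\lesssim\frac{|x-x'|_1}{\sqrt t},\quad\big\|\tau(x)-\tfrac12\ip{x,\rho_t}\big\|_{q,\zeta}\lesssim\Big(\frac{|x|_1}{\sqrt t}\Big)^\nu.
\end{equation}
To prove them, regard $\tau=\tanh(L/2)$ as a function of $v$ and use \eqref{eq:rho}. Its derivative in a unit direction $v'$ is at most $|\ip{v',\zeta}|+|v|_2\cosh^{-2}(L/2)$ in absolute value. This is bounded in $L^q$, because $L\ge|v|_2^2/4$ outside an event of probability at most $e^{-|v|_2^2/32}$. Finally, the last norm in \eqref{eq:tau} is $\lesssim\min\{|v|_2,|v|_2^2\}$, since $|\tanh z-z|\le z^2$ and $|\tau|\le1$.

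\subsection{The conditional mean}
Choose $\nu$ with $2-2/p<\nu<\min\{2,p-1\}$, which is possible as $p>2$. By \eqref{eq:tau} and \eqref{eq:covid}, $\E[y^{(a)}\mid\zeta]$ differs from
\[
\Upsilon=\sum_j\big[\Cov(U(B),U_j)-\Cov(X(B),X_j)\big]\rho_{t,j}
\]
by a variable whose $L^q$ norm is
\[
\lesssim t^{-\nu/2}\sum_h\omega_h\E e_h^{1+\nu}\lesssim\mu^\nu V^{1-\nu/2}\lesssim\mu^\nu N^{1/p-c}.
\]
We put this variable into $y_0$.

In setting (I), $\Upsilon=0$. In setting (II), $\partial_hH_i$ vanishes unless the clipping takes effect in one of the two configurations. The Markov and H\"older inequalities give $\|\partial_hH_i\|_2\lesssim\kappa_{i-h}b_i$, where $b_i=N(i)^{-(1/p-\eps_2)(p/2-1)}$. The bracket in $\Upsilon$ equals $-\Cov(R(B),U_j)-\Cov(X(B),R_j)$. By \eqref{eq:covid}, its $\ell^1$ norm in $j$ is
\[
\lesssim\sum_ib_i\Big(\varphi_i+\sum_h\omega_h\kappa_{i-h}\Big)\lesssim V^{1/2+1/p+p\eps_2}.
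\]
Here we used H\"older's inequality: the expression in parentheses is bounded with sum $O(V)$, and $b\in\ell^{q'}$ for $1/q'=1/2-1/p-p\eps_2$. By \eqref{eq:rho}, $\|\Upsilon\|_q\lesssim\mu V^{1/p+p\eps_2}$. We put $\Upsilon$ into $y_0$ if $V\le N^{1/2+1/p}$, and into $y_1$ otherwise.

For part (b), $\E[y^{(b)}\mid\zeta]=-(f\rho_t)(B)$ has $L^q$ norm $\lesssim V/\sqrt t\le\mu\sqrt V$, and it goes into $y_0$. It remains to bound the two sums over $h$ in \eqref{eq:proxies}, centered conditionally on $\zeta$.

\subsection{Decomposition into local scales}
Define
\[
U_i^s=X_i^{[\max\{2^s,M(i)\}]}-R_i+\E R_i\quad(s\ge0),\qquad U^{-1}=0,\qquad u_h^s=u_h(U^s(B)).
\]
Put $J_h^s=u_h^s\tau(\partial_hU^s)$ for part (a), and $J_h^s=u_h^s$ for part (b). Since $|\partial_h(U-U^s)|_1\to0$ in $L^p$, each sum over $h$ in \eqref{eq:proxies} equals $\sum_s\sum_h(J_h^s-J_h^{s-1})$. The bounds below show that this series converges absolutely in $L^1$.

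We postpone the level $s=0$ of setting (II) to \S\ref{ssc:base}. At every other level, $U^s-U^{s-1}=\xi^s\ind_{I_s}$, where $I_s=\Z^d$ in setting (I) and $I_s=\{i:M(i)<2^s\}$ in setting (II). So $J_h^s=J_h^{s-1}$ unless $h$ is within distance $2^s$ of some $i\in I_s$.

For such an $h$, every $i'$ with $|i'-h|\le M(i')$ has $M(i')\le2^s$. Otherwise $i\in\cS_k$ and $i'\in\cS_{k'}$ with $k'>k+1/\eps_3>k+4$. This would give $2^{k'-1}\le|i-i'|\le2M(i')\le2^{1+k'/4}$, which is false. Consequently $\partial_hU^s$ and $\partial_hU^{s-1}$ involve only sites within distance $2^{s+1}$ of $h$. By \eqref{eq:dom}, their $\ell^1$ norms are $\lesssim\bar e_h^s$, and $|u_h^s|+|u_h^{s-1}|\lesssim\omega_h\bar e_h^s$. Together with \eqref{eq:tau}, this shows that for every $h$,
\begin{equation}\label{eq:incr}
\|J_h^s-J_h^{s-1}\|_{p,\zeta}\lesssim t^{-1/2}\omega_he_h^s\bar e_h^s\ \text{ in (a)},\qquad|J_h^s-J_h^{s-1}|\le\omega_he_h^s\ \text{ in (b)}.
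\end{equation}

For $Q\in\cQ_s$, define
\[
W_{s,Q}=\sum_{h\in Q}(J_h^s-J_h^{s-1}),\qquad F_{s,Q}^2=\sum_{h\in Q}\omega_h(e_h^s)^2,\qquad E_{s,Q}^2=\sum_{h\in Q}\omega_h(\bar e_h^s)^2.
\]
Given $\zeta$, these families are local in the sense of Appendix~\ref{app:aux}. By Minkowski's inequality, $\|F_{s,Q}\|_p\lesssim\theta_s\omega(Q)^{1/2}$. Since $\omega(Q)\lesssim\min\{V,2^{sd}\}$,
\begin{equation}\label{eq:Ls}
\Big(\sum_Q\theta_s^p\,\omega(Q)^{p/2}\Big)^{1/p}\lesssim\Lambda_s:=\theta_sV^{1/p}\min\{V,2^{sd}\}^{1/2-1/p},\qquad\sum_{s\ge0}\Lambda_s\lesssim V^\gamma.
\end{equation}

\emph{Part (b).} By \eqref{eq:incr} and Burkholder's inequality, $\|W_{s,Q}\|_p\lesssim\theta_s\omega(Q)^{1/2}$. Also $\Lambda_s\le\theta_s\sqrt V$. Lemma~\ref{lem:sums}(b) splits $\sum_QW_{s,Q}$ into a term with every $L^q$ norm $\lesssim\theta_s\sqrt V$ and a term with $L^p$ norm $\lesssim\Lambda_s$. They go into $y_0$ and $y_1$, respectively.

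\emph{Part (a).} By \eqref{eq:incr} and the Cauchy--Schwarz inequality,
\[
\|W_{s,Q}\|_{p,\zeta}\lesssim\mu V^{-1/2}F_{s,Q}E_{s,Q}.
\]
Apply Lemma~\ref{lem:sums}(c) to $(F_{s',Q}^2)_Q$ for every $s'\ge0$, take square roots, and sum. This gives a constant $C_0$ and a variable $\mathcal R\ge0$ such that, for all $s$,
\begin{equation}\label{eq:energy}
\Big(\sum_QE_{s,Q}^2\Big)^{1/2}\le\sum_{s'\ge0}\Big(\sum_{Q\in\cQ_{s'}}F_{s',Q}^2\Big)^{1/2}\le C_0\sqrt V+\mathcal R,\qquad\|\mathcal R\|_p\lesssim V^\gamma.
\end{equation}
Call $Q$ \emph{bad} if $E_{s,Q}>2C_0\sqrt V$, and \emph{good} otherwise. If some cube is bad, the left side of \eqref{eq:energy} is at most $2\mathcal R$. Hence $\sum_{Q\text{ bad}}E_{s,Q}^p\le(2\mathcal R)^p$, and H\"older's inequality yields
\[
\E\sum_{Q\text{ bad}}|W_{s,Q}|\lesssim\mu V^{(1-p)/2}\,\E\sum_{Q\text{ bad}}F_{s,Q}E_{s,Q}^{p-1}\lesssim\mu\Lambda_sV^{(p-1)(\gamma-1/2)}.
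\]
The centered sum over the bad cubes goes into $y_2$.

For the good cubes, put $g_Q=\min\{1,E_{s,Q}/\sqrt V\}$. Then $\|W_{s,Q}\ind\{Q\text{ good}\}\|_{p,\zeta}\lesssim\mu F_{s,Q}g_Q$ and $\sum_Q\E g_Q^2\lesssim1$. Since $2p/(p-2)\ge2$,
\[
\sum_Q\E F_{s,Q}^2g_Q^2\lesssim\Lambda_s^2\Big(\sum_Q\E g_Q^{2p/(p-2)}\Big)^{1-2/p}\lesssim\Lambda_s^2.
\]
By Lemma~\ref{lem:sums}(a), the centered sum over the good cubes has $L^p$ norm $\lesssim\mu\Lambda_s$. It goes into $y_1$.

Summing over $s$ with \eqref{eq:Ls} completes the proof in setting (I).

\subsection{The gain from smoothing}\label{ssc:base}
We now work in setting (II). Suppose first that $V\le N^{1/2+1/p}$. Then in some direction $j$, the side length $l_j$ of $B$ satisfies $\max_{i\in B}(1+|i_j|)\ge l_jN^{2\eps_1}$. Hence, whenever $\varphi_i>0$,
\begin{equation}\label{eq:far}
l_jN^{2\eps_1}\lesssim1+|i|\lesssim N,\qquad\bar\varphi_i\le l_j/\ell(i)\lesssim N^{-\eps_1}.
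\end{equation}
If $s\ge1$ and $J_h^s\ne J_h^{s-1}$, then $h$ is within distance $2^s$ both of such an $i$ and of $I_s$. The points of $I_s$ have norm $O(2^{s/\eps_3})$, so only levels with $2^s\gtrsim N^{2\eps_1\eps_3}$ contribute. Since $\Lambda_s\le V^{1/p}2^{-s(A'-A_0)}$, the sum of $\Lambda_s$ over these levels is $\lesssim V^{1/p}N^{-c}=\Lambda$. If instead $V>N^{1/2+1/p}$, then \eqref{eq:Ls} already gives $\sum_s\Lambda_s\lesssim\Lambda$. This settles all levels $s\ge1$.

At level zero, $U^0$ equals $T+\bar H$ up to a deterministic array. Write $u_h^0=u_h^T+u_h^H$ accordingly. These terms vanish unless $|h|\lesssim N$. For such $h$, all radii $M(i)$ entering $\partial_hU^0$ are bounded by a power of two $M_*\asymp N^{\eps_3}$. By \eqref{eq:dom} and the clipping, $|\partial_hU^0|_1\lesssim e_h$ and
\begin{equation}\label{eq:base}
|u_h^T|+|u_h^H|\lesssim\omega_he_h,\qquad|u_h^T|\lesssim M_*^dN^{1/p-\eps_2},\qquad\|u_h^H\|_p\lesssim\min\{\omega_h,|\bar\varphi|_\infty\}.
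\end{equation}
For a dyadic cube $Q$ of side $M_*$, let $W_Q^T$ and $W_Q^H$ be the two corresponding parts of $\sum_{h\in Q}J_h^0$. Both families are local. Let $v^2=\sum_Q\E\|W_Q\|_{q,\zeta}^2$ for either family.

In part (b), orthogonality of martingale differences gives $v\lesssim\sqrt V$. In part (a), \eqref{eq:tau} gives $\|\tau(\partial_hU^0)\|_{q,\zeta}^2\lesssim\mu^2(e_h/\sqrt V)^{\min\{2,p-2\}}$. By the Cauchy--Schwarz inequality within each cube,
\[
v\lesssim\mu M_*^{d/2}V^{(1-p/4)_+}\lesssim\mu V^{1/p}N^{-c}.
\]
The last step uses $(1-p/4)_+<1/p$, $V\ge N^{1/p}$ and the smallness of $\eps_3$.

By \eqref{eq:base}, $|W_Q^T|\lesssim M_*^{2d}N^{1/p-\eps_2}\lesssim N^{1/p-c}$. Lemma~\ref{lem:sums}(a) then bounds every $L^q$ norm of the centered sum of the $W_Q^T$ by a multiple of $v+N^{1/p-c}$. This sum goes into $y_0$ in both parts.

Finally, by \eqref{eq:base} and \eqref{eq:far},
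\[
\Big(\sum_Q\E|W_Q^H|^p\Big)^{1/p}\lesssim M_*^dV^{1/p}|\bar\varphi|_\infty^{1/2}\lesssim\Lambda.
\]
In part (a), Lemma~\ref{lem:sums}(a) shows that the centered sum of the $W_Q^H$ has $L^p$ norm $\lesssim\mu\Lambda$, so it goes into $y_1$. In part (b), Lemma~\ref{lem:sums}(b) divides it between $y_0$ and $y_1$, because $\Lambda\lesssim\sqrt V$.\qed

\section{Auxiliary results}\label{app:aux}
The results here are standard or close to standard. Enumerate $\Z^d$, and let $\mathcal G_h$ be generated by the pairs $(\eta_j,\eta_j')$ up to and including $j=h$. Put $u_h(W)=\E[\partial_hW\mid\mathcal G_h]$. The covariance formula below is a form of the one in \cite{Cha08}, and the moment bound is as in \cite{EVW}.

\begin{lemma}\label{lem:mart}
Let $W,W'\in L^p$ be centered functions of $\eta$. Then $u_h(W)$ changes sign when $\eta_h$ and $\eta_h'$ are swapped, $(u_h(W))_h$ is a martingale difference sequence, and $\E[\sum_hu_h(W)\mid\eta]=W$. Moreover,
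\begin{equation}\label{eq:covid}
\Cov(W,W')=\frac12\sum_h\E[u_h(W)\,\partial_hW'],\qquad\|W\|_p^2\lesssim\sum_h\|\partial_hW\|_p^2.
\end{equation}
Under \eqref{eq:ass}, $\sum_h(1+|h|)^a|\Gamma(h)|<\infty$ for $0\le a<A$.
\end{lemma}

\begin{lemma}[M\'oricz \cite{Mor}]\label{lem:moricz}
If $p>2$ and $\|W(B)\|_p\le K|B|^{1/2}$ for all rectangles $B$ in a cube $Q$, then $\|\mx_Q(W)\|_p\le C_{d,p}K|Q|^{1/2}$.
\end{lemma}

A family indexed by cubes $Q\in\cQ_s$ is \emph{local} if its member at $Q$ depends only on the pairs $(\eta_j,\eta_j')$ within distance $2^{s+1}$ of $Q$.

\begin{lemma}\label{lem:sums}
Let $(W_Q)$ be a local family. The constants below do not depend on $s$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Allow $W_Q$ to depend on $\zeta$ as well, and put $w_Q=\|W_Q\|_{q,\zeta}$ with $q\ge2$. Then
\[
\Big\|\sum_Q\big(W_Q-\E[W_Q\mid\zeta]\big)\Big\|_q\lesssim\Big(\sum_Q\E w_Q^2\Big)^{1/2}+\Big(\sum_Q\E w_Q^q\Big)^{1/q}.
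\]
\item If the $W_Q$ are centered, $\sum\E W_Q^2\le v^2$ and $\sum\E|W_Q|^p\le L^p$, then $\sum W_Q=S'+S''$ with $\|S'\|_q\lesssim v+L$ for all $q<\infty$, and $\|S''\|_p\lesssim L$.
\item If $W_Q\ge0$ and $\sum\E W_Q^{p/2}\le L^{p/2}$, then $\|(\sum W_Q-2\sum\E W_Q)_+\|_{p/2}\lesssim L$.
\item If the family is finite and nonnegative, $z>0$ and $J\in\N$, then
\[
\IP\Big(\sum W_Q>5^dJ(z+\max W_Q)\Big)\le5^d\Big(z^{-1}\sum\E W_Q\Big)^J.
\]
\end{enumerate}
\end{lemma}

\section{Proofs of auxiliary results}\label{app:auxproof}
\begin{proof}[Proof of Lemma~\ref{lem:mart}]
Let $W=\sum_hP_hW$ be the Doob decomposition along the enumeration. Then $u_h(W)=\partial_hP_hW$. This variable is antisymmetric in $(\eta_h,\eta_h')$, and its conditional mean given $\eta$ is $P_hW$. The first three assertions follow. Antisymmetry also gives $\E[u_h(W)W']=\frac12\E[u_h(W)\partial_hW']$, and hence the covariance formula. The moment bound follows from the inequalities of Jensen and Burkholder.

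Let $\delta_j=\|\partial_0X_j\|_p$. By \eqref{eq:covid}, $|\Gamma(h)|\le\sum_j\delta_j\delta_{j+h}$. Since $\partial_0X_j^{[M]}=0$ for $|j|>M$, we have $\sum_{|j|>M}\delta_j\le\Delta_p^{[M]}$. Thus $\sum_j(1+|j|)^a\delta_j<\infty$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sums}]
Sort the cubes by their position modulo $5$ in each coordinate. This gives $5^d$ classes of independent variables, conditionally on $\zeta$ in (a). It suffices to treat one class.

For (a), apply Rosenthal's inequality given $\zeta$ and integrate. Minkowski's inequality in $L^{q/2}$ bounds the variance term.

For (b), let $S'$ be the centered sum of $W_Q\ind\{|W_Q|\le L\}$. Apply Rosenthal's inequality to both parts, using $\sum\E[W_Q^2\ind\{|W_Q|>L\}]\le L^2$.

For (c), let $S'=\sum W_Q\ind\{W_Q\le L\}$. Since $e^x\le1+2x$ on $[0,1]$, we have $\E\exp\{(S'-2\sum\E W_Q)/L\}\le1$. The remaining sum has mean at most $L$. Its $L^{p/2}$ norm is therefore $O(L)$, by Rosenthal's inequality for nonnegative variables.

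For (d), we use the stopping argument of Kahane and Hoffmann-J\o rgensen. Scan the class in order, and close a segment as soon as its sum exceeds $z$. Each segment has sum at most $z+\max W_Q$. A total above $J(z+\max W_Q)$ thus requires at least $J$ closed segments. By independence and Markov's inequality, each successive segment closes with conditional probability at most $z^{-1}\sum\E W_Q$.
\end{proof}

\end{document}
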